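\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\renewcommand\P{{\mathbf P}}
\newcommand\E{{\mathbf E}}
\newcommand\F{{\mathbf F}}
\newcommand\eps{\varepsilon}
\newcommand\rank{\operatorname{rank}}
\newcommand\supp{\operatorname{supp}}
\newcommand\GL{\operatorname{GL}}
\newcommand\ip[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Sharp Rates for the Rank of Near Uniform Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random element of $\F_q$ is near uniform if none of its atoms exceeds $C/q$. Koenig and Nguyen proved that the corank of an $n\times n$ matrix with independent near uniform entries is within $(C'/q)^{cn}$ of its universal limit, for some constants $c,C'$.

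We show that the error is at most $n^2(C^2/q)^{n-1}$ for all $n$, $q$ and $C$. If $f$ entries of each row and column are arbitrary, the error is at most $\max(C^n,q^f)^2/q^n$ up to factors of lower order, for general, symmetric and alternating matrices alike. This rate is optimal, and so are the resulting thresholds $C=\sqrt q$ and $f=n/2$. Over a prime field, and without arbitrary entries, we obtain the optimal rate $(C/p)^np^{o(n)}$ for all three models, uniformly in $p$ and in $1\le C\le p$.
\end{abstract}

\maketitle

\section{Introduction}

For a matrix $M$ over $\F_q$ with $n$ rows, let $Q(M)=n-\rank(M)$. If $M$ is a uniform $n\times N$ matrix with $N=n+m$ and $m\ge0$, then $Q(M)$ has a limit law $Q_{m,\infty}$ as $n\to\infty$, written $Q_\infty$ when $m=0$. Uniform symmetric matrices also have a limit law, and uniform alternating matrices have one for each parity of $n$. We write $Q_\bullet$ for the limit belonging to the model under discussion. Fulman and Goldstein \cite[Theorems 1.1 and 4.1, Section 5]{FG} proved that in all these cases
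\begin{equation}\label{eqn:FG}
\frac1{8q^{N+2}}\le\|Q(M_{\mathrm{uniform}})-Q_\bullet\|_{TV}\le\frac3{q^{N+1}},
\end{equation}
where $N=n$ for the square models. We ask how much of this precision survives when the entries are not uniform.

The limits themselves are universal under weak assumptions; see \cite{CRR,W1,W2}, the sparsity thresholds in \cite{Lee,JLY}, and \cite{KLY} for prescribed zeros. For independent entries, errors of the form $e^{-cn}$ are proved in \cite{M,NP,E}. Lvov \cite{Lv} used Lindeberg replacement to get an explicit rate $O(\theta^n)$ for iid entries over a fixed finite local ring. Over $\F_q$ his $\theta$ has to exceed the $\ell^2$ norm of the law of an entry, and hence $q^{-1/2}$. For matrices with symmetry, exponential bounds with unspecified exponents are due to Ferber, Jain, Sah and Sawhney \cite{FJSS} and to Shen \cite{S}.

The closest work to ours is that of Koenig and Nguyen \cite{KN}. Given $1\le C\le q$, they call $\xi\in\F_q$ \emph{near uniform} if
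\[
\P(\xi=x)\le C/q\qquad\text{for all }x\in\F_q .
\]
For constant $C$ they obtain an error $(C'/q)^{cn}$ in each of the models above, with a small constant $c$, and they allow some entries to have arbitrary laws. We call such entries \emph{free}. In this paper we find the optimal form of their bound. The parameter $C$ may depend on $q$ and $n$, and all implied constants are absolute unless indicated.

\subsection{Random matrices of independent entries}
Our first result says that one can take $c=1$ and $C'=C^2$, up to a polynomial factor.

\begin{theorem}[square matrices]\label{thm:sq}
If $M$ is an $n\times n$ matrix with independent near uniform entries, then
\[
\|Q(M)-Q_\infty\|_{TV}\le n^2\Big(\frac{C^2}q\Big)^{n-1}.
\]
\end{theorem}

\begin{theorem}[rectangular matrices with free entries]\label{thm:free}
Let $C\le\sqrt q$, $N=n+m$, $0\le f\le n$ and $0\le g\le N$. Let $M$ be an $n\times N$ matrix with independent entries. Suppose that they are near uniform, apart from at most $f$ free entries in each column and at most $g$ in each row. Then
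\[
\|Q(M)-Q_{m,\infty}\|_{TV}\le(Nq)^{O(1)}\frac{\Gamma}{q^N},\qquad
\Gamma=\max\big(C^{n+N},\ q^{f+g},\ q^fC^{n-f+g},\ q^gC^{N-g+f}\big).
\]
In particular $\Gamma=\max(C^n,q^f)^2$ when $N=n$ and $f=g$.
\end{theorem}

For square matrices $\Gamma/q^n\le q^{-\eps n/2}$ as soon as $C\le q^{1/2-\eps}$ and $f+g\le(1-\eps)n$. This contains the range $f<\alpha n$, $g\le(1-12\alpha)n$ with $\alpha$ small, which is treated in \cite{KN}.

\subsection{Random symmetric and alternating matrices}
Now let $M$ be an $n\times n$ symmetric or alternating matrix whose entries on and above the diagonal are independent. The diagonal is zero in the alternating case and has an arbitrary law in the symmetric case. The off-diagonal entries are near uniform, apart from at most $f<n$ free ones in each row.

In characteristic $2$ a symmetric matrix with zero diagonal is alternating. We therefore let $\pi$ be the probability that the diagonal vanishes if $q$ is even and the model is symmetric, and we put $\pi=0$ otherwise.

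\begin{theorem}[symmetric and alternating matrices]\label{thm:sym}
With $M$ as above,
\begin{align}
\|Q(M)-Q_\bullet\|_{TV}&\le\pi+(nq)^{O(1)}\,\frac{(q^fC^{n-f})^2}{q^n},\label{eqn:sym1}\\
\|Q(M)-Q_\bullet\|_{TV}&\le\pi+(nq)^{O(n^{3/4})}\,\frac{\max(C^n,q^f)^2}{q^n}.\label{eqn:sym2}
\end{align}
\end{theorem}

The two fractions agree when $f=0$ or $C=1$, and then \eqref{eqn:sym1} is the more precise bound.

\subsection{Prime fields}
The square in $C^2/q$ is caused by subfields. Over a prime field it disappears.

\begin{theorem}[prime fields]\label{thm:prime}
For every $\eps>0$ there is $n_0$ such that the following holds for all $n\ge n_0$, all primes $q=p$ and all $1\le C\le p$. If $M$ is as in Theorem \ref{thm:sq}, or as in Theorem \ref{thm:sym} with $f=0$, then
\[
\|Q(M)-Q_\bullet\|_{TV}\le\pi+p^{\eps n}\Big(\frac Cp\Big)^n.
\]
\end{theorem}

For example, symmetric and alternating matrices over a fixed $\F_p$ whose independent entries have atoms at most $1-\alpha$ converge at the rate $(1-\alpha+o(1))^n$. This is the largest probability that such a matrix can give to a zero row.

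\subsection{Lower bounds}

\begin{theorem}[optimality]\label{thm:lower}
Let $n\ge2$, and let $\Delta$ be the supremum of $\|Q(M)-Q_\bullet\|_{TV}$ over the matrices allowed in the given model. In (i) and (ii), let $C$ be $1$ or the order of a proper subfield of $\F_q$.
\begin{enumerate}[(i)]
\item In Theorem \ref{thm:free}, with $N=n$ and either $f=g=0$ or $f,g\ge1$, we have $\Delta\ge(nq)^{-O(1)}\min(1,\Gamma/q^n)$.
\item In Theorem \ref{thm:sym}, with $q$ odd in the symmetric case, put $\delta=\max(C^n,q^f)^2/q^n$. If $\delta\le(nq)^{-A_1}$ for a suitable absolute constant $A_1$, then $\Delta\ge(nq)^{-O(1)}\delta$.
\item For every $q$ and $C$, each of the three square models has $\Delta\ge q^{-O(1)}(C/q)^n$.
\end{enumerate}
\end{theorem}

At the thresholds, universality fails in all three models. For $C=\sqrt q$ take the entries uniform on $\F_{\sqrt q}$. For $f=g=n/2$ with $4\mid n$, take a block diagonal matrix with two independent uniform blocks.

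We do not determine the exact rate in two situations: when $q$ is not prime and $C$ is not the order of a subfield, and when $q$ is prime and $1<q^f<C^n$.

\subsection{Organization of paper}
Section \ref{section:iid} proves Theorems \ref{thm:sq} and \ref{thm:free}. As in \cite{Lv} we replace rows by uniform ones, but we do so in pairs, which squares the error. Section \ref{section:sym} proves Theorem \ref{thm:sym} by Fourier expansion of moments, in the tradition of \cite{CRR,W1}. The usual moments control the parity of the rank poorly, so we also use the moments $\E(-q^k)^{Q(M)}$. Section \ref{section:prime} proves Theorem \ref{thm:prime} with the help of an exponential sum estimate of Bourgain \cite{B}. Section \ref{section:lower} proves Theorem \ref{thm:lower}.

\subsection{Notation}
We may assume $n\ge2$; for $n=1$ the only assertion that is not trivial is Theorem \ref{thm:free}, which follows from \eqref{eqn:FG} and $\P(M=0)\le(C/q)^{N-g}$. Fix a nontrivial additive character $e_q$ of $\F_q$, the standard one if $q$ is prime, and let $\phi_{ij}(x)=|\E e_q(xM_{ij})|$. We write $i\sim j$, and call $i$ and $j$ \emph{neighbors}, if the entry $(i,j)$ is not free. In the models with symmetry we also require $i\ne j$. By Parseval and Cauchy--Schwarz,
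\begin{equation}\label{eqn:parseval}
\sum_x\phi_{ij}(x)^2\le C,\qquad\sum_x\phi_{ij}(x)\le\sqrt{Cq}\qquad(i\sim j).
\end{equation}

\section{Independent entry random matrices: proof of Theorem \ref{thm:sq} and Theorem \ref{thm:free}}\label{section:iid}

\subsection{Replacing two rows at a time}
Let $S$ be the supremum of
\begin{equation}\label{eqn:S}
\sum_{v\in\F_q^N\setminus\{0\}}|\E e_q(X_k\cdot v)|^2\prod_{i\ne k,l}q\,\P(X_i\cdot v=0)
\end{equation}
over $k\ne l$ and over all matrices with rows $X_1,\dots,X_n$ that satisfy the same hypotheses as $M$. The next lemma does not need $C\le\sqrt q$.

\begin{lemma}\label{lemma:swap}
If $U$ is a uniform $n\times N$ matrix, then
\[
\|Q(M)-Q(U)\|_{TV}\le n(C/q)^{N-g}+\binom n2q^{1-N}S.
\]
\end{lemma}

\begin{proof}
Let $h$ be the indicator of an event determined by the rank. Write the law of row $i$ as $\mu_i=\upsilon+\nu_i$, with $\upsilon$ uniform. Expand $\bigotimes_i(\upsilon+\nu_i)$ and group the terms by the first two positions at which $\nu$ is chosen. Then $\E h(M)-\E h(U)$ is a sum of integrals of $h$ against product measures of two kinds.

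In the first kind, row $k$ has measure $\nu_k$ and the other rows are uniform. By $\GL_N$-invariance, the average of $h$ over those rows depends only on whether row $k$ is zero. Since $\nu_k$ has total mass zero, the integral has modulus at most $|\nu_k(0)|\le(C/q)^{N-g}$.

In the second kind, rows $k<l$ have measures $\nu_k,\nu_l$. The other rows before $l$ are uniform, and the rows $i>l$ have law $\mu_i$. Condition on these $n-2$ rows and let $W$ be their span. Let $\bar\nu_k,\bar\nu_l$ be the images of $\nu_k,\nu_l$ in $\F_q^N/W$. Now $h$ takes a value $h_r\in\{0,1\}$ depending only on the rank $r$ of the images $x,y$ of rows $k,l$. Functions of $x$ alone or of $y$ alone integrate to zero, so the conditional integral equals
\[
(h_1-h_2)\sum_{c\ne0}\sum_{x\ne0}\bar\nu_k(x)\bar\nu_l(cx)+(h_0-2h_1+h_2)\bar\nu_k(0)\bar\nu_l(0).
\]
Its modulus is at most $\frac q2(\|\bar\nu_k\|_2^2+\|\bar\nu_l\|_2^2)$. By Parseval,
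\[
\|\bar\nu_k\|_2^2=\frac1{|W^\perp|}\sum_{v\in W^\perp\setminus\{0\}}|\E e_q(X_k\cdot v)|^2,\qquad|W^\perp|\ge q^{N-n+2}.
\]
Uniform entries are near uniform, so $\E\|\bar\nu_k\|_2^2\le q^{-N}S$. The same holds for $l$.
\end{proof}

\begin{proof}(of Theorem \ref{thm:sq})
Without free entries, $\P(X_i\cdot v=0)\le C/q$ for $v\ne0$. Thus $S\le C^{2n-2}$ by \eqref{eqn:parseval}. By Lemma \ref{lemma:swap} and \eqref{eqn:FG}, the distance is at most $\big(\frac n2+\binom n2+\frac34\big)(C^2/q)^{n-1}$.
\end{proof}

\subsection{Counting matrices of rank one}

\begin{lemma}\label{lemma:rankone}
Assume the hypotheses of Theorem \ref{thm:free}. Let $A\subset I\subset[n]$ and $B\subset J\subset[N]$, with $|A|\le f$ and $|B|\le g$. Let $a_i,b_j:\F_q\to[0,1]$ satisfy $\sum_xa_i(x)\le C$ for $i\in I\setminus A$ and $\sum_xb_j(x)\le C$ for $j\in J\setminus B$. Then
\[
Z:=\sum_{u\in\F_q^I,\,v\in\F_q^J}\ \prod_{i\in I}a_i(u_i)\prod_{j\in J}b_j(v_j)\prod_{i\in I,\,j\in J}\phi_{ij}(u_iv_j)\le(Nq)^{O(1)}\Gamma.
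\]
\end{lemma}

\begin{proof}
We cover the pairs $(u,v)$ by $N^{O(1)}$ classes. Within a class we reveal the coordinates in some order, and attach each factor to the last coordinate on which it depends. A coordinate \emph{costs} $c$ if, whatever the earlier values, the product of its factors summed over its possible values is at most $c$. A class contributes at most the product of the costs. Every coordinate costs $q$, and one that is forced to vanish costs $1$. By \eqref{eqn:parseval}, a coordinate with an earlier nonzero neighbor costs $\sqrt{Cq}$, and one with two such neighbors costs $C$.

Call $v$ \emph{thin} if some $i\in I$ has at most one neighbor in $\supp v$. Then $\supp v$ lies in one of $N^{O(1)}$ sets of size at most $g+1$. Call a column $j\in B$ \emph{loose} if $v_j\ne0$ and $j$ has at most one neighbor in $\supp u\setminus A$. Define thin $u$ and loose rows symmetrically. We make two observations.

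(a) Suppose that at most one column is loose. Specify it and reveal its coordinate, and then reveal $u_{I\setminus A}$ at cost $C$ per coordinate. Each remaining $v_j$ now costs $C$, because $j\notin B$, or $j$ has two nonzero revealed neighbors, or $v_j$ must vanish.

(b) Suppose that two columns $j_1,j_2$ are loose. Specify them and their at most two neighbors in $\supp u\setminus A$, and reveal these coordinates. Then the rest of $u$ costs $q^f$ in total. To see this, put $c_i=2\cdot1_{i\in A}+1_{i\not\sim j_1}+1_{i\not\sim j_2}$, so that $\sum_ic_i\le4f$. If $i\notin A$, then either $u_i$ must vanish, or $c_i=2$ and $u_i$ costs $C\le\sqrt q$. If $i\in A$, then $u_i$ costs $C$, $\sqrt{Cq}$ or $q$ according as $c_i=2,3$ or $4$. In every case it costs $q^{c_i/4}$.

The following five cases cover all pairs. We omit factors $(Nq)^{O(1)}$.
\begin{enumerate}
\item At most one column is loose and $v$ is not thin. After (a), each coordinate of $u_A$ costs $C$. The total is $C^{n+N}$.
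\item At most one column is loose and $v$ is thin. Specify a set of size at most $g+1$ containing $\supp v$, use (a), and pay $q$ for each coordinate of $u_A$. The total is $q^fC^{n-f+g}$.
\item At most one row is loose and $u$ is thin. By symmetry the total is $q^gC^{N-g+f}$.
\item Two columns and two rows are loose. By (b) and its transpose the total is $q^{f+g}$.
\item Two columns are loose and $u$ is not thin. After (b), each remaining $v_j$ costs $C$. The total is $q^fC^N$.
\end{enumerate}
Hence $Z\le(Nq)^{O(1)}\max(\Gamma,q^fC^N)$. Exchanging rows and columns gives the same bound with $q^gC^n$ in place of $q^fC^N$. The product of these two numbers equals the product of the last two terms of $\Gamma$, so the smaller of them is at most $\Gamma$.
\end{proof}

\begin{proof}(of Theorem \ref{thm:free})
The vectors $v$ with one nonzero coordinate contribute at most $Nq\cdot q^fC^{n-f}$ to \eqref{eqn:S}. For the others, fix two nonzero coordinates $v_{j_1},v_{j_2}$, in at most $N^2q^2$ ways. Let $I=[n]\setminus\{k,l\}$ and $J=[N]\setminus\{j_1,j_2\}$. We have
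\[
q\,\P(X_i\cdot v=0)\le\sum_{u_i}\prod_j\phi_{ij}(u_iv_j),\qquad
\prod_{i\in I}\phi_{ij_1}(u_iv_{j_1})\phi_{ij_2}(u_iv_{j_2})\le\frac12\sum_{e=1}^2\prod_{i\in I}\phi_{ij_e}(u_iv_{j_e})^2 .
\]
Therefore
\begin{equation}\label{eqn:SZ}
S\le Nq^{f+1}C^{n-f}+N^2q^2\sup Z,
\end{equation}
where $Z$ is as in Lemma \ref{lemma:rankone}, with $a_i(x)=\phi_{ij_e}(xv_{j_e})^2$ and $b_j=\phi_{kj}^2$. Now apply Lemmas \ref{lemma:rankone} and \ref{lemma:swap}, and \eqref{eqn:FG}.
\end{proof}

\section{Random symmetric and alternating matrices: proof of Theorem \ref{thm:sym}}\label{section:sym}

Put
\[
\Lambda=\max(C^n,q^f),\qquad\Lambda_0=C^n(q/C)^f,\qquad\Lambda_1=(q^n\Lambda_0)^{1/2}=C^n(q/C)^{(n+f)/2}.
\]
Note that $\Lambda\le\Lambda_0\le\Lambda^2$.

\subsection{Counting Gram matrices of low rank}
Let $E$ be a space of dimension $s\ge1$ with a nondegenerate symmetric or alternating form. The \emph{weight} of $v=(v_1,\dots,v_n)\in E^n$ is $\prod_{i<j}\phi_{ij}(\ip{v_i}{v_j})$. For each $v$ spanning $E$, choose a set $P_1\subset[n]$ that indexes a basis. Let $W$ be the span of the other vectors, and choose $P_2\subset[n]\setminus P_1$ indexing a basis of $W$. Put
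\[
w=\dim W,\qquad\rho=\dim(W\cap W^\perp),\qquad\text{so that }\rho\le w\le s-\rho.
\]
Let $Z_{s,\rho}$ be the total weight of the spanning $v$ with a given $\rho$, maximized over the form. Let $Z_s=\sum_\rho Z_{s,\rho}$.

\begin{lemma}[Counting lemma]\label{lemma:count}
\begin{enumerate}[(i)]
\item The spanning $v$ with given $w$ and $\rho$ have total weight at most $n^{2s}q^{2s^2}\Lambda_0^{w-\rho}\Lambda_1^\rho$.
\item If $s\le12\sqrt n$, then $Z_{s,\rho}\le(nq)^{O(sn^{3/4})}\max_{0\le\rho_0\le\rho}\Lambda^{s-2\rho_0}\Lambda_1^{\rho_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $s\le n$. Suppose that $v$ has been fixed on disjoint sets $T_1,T_2$, and that each remaining $v_j$ is confined to a subspace $W_j$. Let
\[
N_{j,e}=\{x\in W_j:\ip{v_i}x=0\text{ for all }i\in T_e\text{ with }i\sim j\}.
\]
Some $\dim(W_j/N_{j,e})$ of these functionals are coordinates on $W_j/N_{j,e}$. So by \eqref{eqn:parseval},
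\[
\sum_{x\in W_j}\prod_{i\in T_e}\phi_{ij}(\ip{v_i}x)^2\le C^{\dim W_j}(q/C)^{\dim N_{j,e}}.
\]
By Cauchy--Schwarz, the total weight of such $v$ is at most
\begin{equation}\label{eqn:basic}
\prod_{j\notin T_1\cup T_2}C^{\dim W_j}(q/C)^{(\dim N_{j,1}+\dim N_{j,2})/2}.
\end{equation}
To add up dimensions we use the following remark. Let $Y_j$ be at most $n$ subspaces of a space $Y$. Take a family of functionals on $Y$ with common kernel $Y_0$, each of which vanishes on all but at most $f'$ of the $Y_j$. Some $\dim(Y/Y_0)$ of them cut out $Y_0$, and therefore
\begin{equation}\label{eqn:dim}
\sum_j\dim Y_j\le n\dim Y_0+f'\dim(Y/Y_0).
\end{equation}

(i) Fix $T_e=P_e$ and the vectors there, in at most $n^{2s}q^{2s^2}$ ways, and take $W_j=W$. Apply \eqref{eqn:dim} on $W$ to the functionals $\ip{v_i}\cdot$, $i\in P_e$. This gives $\sum_j\dim N_{j,1}\le wf$ and $\sum_j\dim N_{j,2}\le\rho n+(w-\rho)f$. So \eqref{eqn:basic} is at most $\Lambda_0^{w-\rho}\Lambda_1^\rho$.

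(ii) We record a small sample of the vectors, as in the fingerprint method of Kleitman and Winston \cite{KW}. Let $h=\lceil\sqrt{2n(s+\ln(2n))}\,\rceil$, so that $s\le h=O(n^{3/4})$. If $n<4h$, the trivial bound $q^{sn}$ suffices. Otherwise let $P=P_1\cup P_2$. Call $y\in E$ \emph{thin} if some $j\in[n]$ has at most $h$ neighbors $i\notin P$ with $\ip{v_i}y\ne0$. Let $\Theta$ be the span of the thin vectors. It contains $W^\perp$.

We claim that there are disjoint sets $T_1',T_2'\subset[n]\setminus P$ of size $h$ such that, for all $j$ and $e$, the orthogonal complement of $\{v_i:i\in T_e',\ i\sim j\}$ lies in $\Theta$. Choose the two sets at random. Fix $j,e$, and expose $T_e'$ one element at a time. Let $Y$ be the current orthogonal complement. If $Y\not\subset\Theta$, then $Y$ contains a vector that is not thin, so the next element lowers $\dim Y$ with probability at least $h/n$. Thus the expectation of $2^{\dim Y}1_{Y\not\subset\Theta}$ shrinks by a factor $1-h/(2n)$ at each step. At the end it is at most $2^se^{-h^2/(2n)}<1/(2n)$, and a union bound proves the claim.

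Put $T_e=P_e\cup T_e'$. Choose thin vectors $y_1,\dots,y_\kappa$ forming a basis of $\Theta/W^\perp$. For each $t$, the set $\{i\notin P:\ip{v_i}{y_t}\ne0\}$ lies in a set $S_t$ made of the non-neighbors of one index and at most $h$ further indices. Hence $|S_t|\le f':=f+h+1$. Record the sets $P_e,T_e$, the vectors on them, and all $y_t$ and $S_t$. There are $(nq)^{O(sh)}$ possible records. Given the record, each remaining $v_j$ lies in
\[
W_j=\{x\in W:\ip x{y_t}=0\text{ whenever }j\notin S_t\}.
\]
By the claim $N_{j,e}\subset\Theta\cap W$. This space has dimension at most $\kappa+\rho$, since $(\Theta\cap W)/(W^\perp\cap W)$ embeds in $\Theta/W^\perp$.

Let $\rho_0=\dim(W^\perp\cap\Theta^\perp)$. As $\Theta^\perp\subset W$ has dimension $w-\kappa$, we have $\rho_0\le\min(\rho,w-\kappa)$. We apply \eqref{eqn:dim} three times: on $W$ with the $y_t$; on $\Theta\cap W$ with the $v_i$, $i\in P_1$; and on $\Theta\cap W$ with the $y_t$ and the $v_i$, $i\in P_2$. The common kernels are $\Theta^\perp$, $0$ and $W^\perp\cap\Theta^\perp$. Hence
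\[
\sum_j\dim W_j\le(w-\kappa)n+\kappa f',\quad
\sum_j\dim N_{j,1}\le(\kappa+\rho)f',\quad
\sum_j\dim N_{j,2}\le\rho_0n+(\kappa+\rho-\rho_0)f'.
\]
Replacing $f'$ by $f$ costs a factor $q^{O(sh)}$. Up to this factor, \eqref{eqn:basic} is at most
\[
C^{(w-\kappa-\rho_0)n}\,q^{\kappa f}\,(q/C)^{(\rho-\rho_0)f}\Lambda_1^{\rho_0}\le\Lambda^{w+\rho-2\rho_0}\Lambda_1^{\rho_0}\le\Lambda^{s-2\rho_0}\Lambda_1^{\rho_0}.\qedhere
\]
\end{proof}

\subsection{From moments to the rank statistics}
By conditioning, we may assume that the diagonal $d=(d_1,\dots,d_n)$ of $M$ is deterministic. In the symmetric case with $q$ even we may also assume $d\ne0$, which accounts for the term $\pi$. In that case let $U$ have diagonal $d$ and uniform off-diagonal entries. In all other cases let $U$ be the uniform model. Then
\begin{equation}\label{eqn:U}
\|Q(U)-Q_\bullet\|_{TV}=O(q^{-n}).
\end{equation}
Only the even symmetric case needs more than \eqref{eqn:FG}. There $x^TUx=(\sum_i\sqrt{d_i}\,x_i)^2$, so congruence permutes transitively the sets of symmetric matrices with a given nonzero diagonal. Thus $Q(U)$ is distributed as the corank of a uniform symmetric matrix conditioned on an event of probability $1-q^{-n}$.

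Let $c_r=\P(Q(M)=r)-\P(Q(U)=r)$, and put
\[
G(z)=\sum_rc_rz^r,\qquad D=\sum_r|c_r|q^{2r}.
\]
The weight $q^{2r}$ is included for use in Section \ref{section:lower}.

\begin{proposition}\label{prop:reduce}
Let $q^{-n}\le\delta\le1$ and $\Omega\ge nq$. Suppose that
\begin{equation}\label{eqn:hyp}
\Lambda_0+Z_1+Z_{2,0}\le\Omega q^n\delta,\qquad Z_s\le\Omega^tq^{8t^2+tn}\delta^{t/2}\quad(s\le2t\le12\sqrt n).
\end{equation}
Then $\|Q(M)-Q_\bullet\|_{TV}\le\Omega^{O(1)}\delta$. Moreover, there is an absolute constant $A_0$ such that $D\le\Omega^{O(1)}\delta$ whenever $\delta\le\Omega^{-A_0}$.
\end{proposition}

The proof uses two lemmas. Write $\eps_k=\max_\pm|G(\pm q^k)|$.

\begin{lemma}\label{lemma:interp}
For every integer $K\ge3$,
\[
D\le q^{O(1)}\Big(q^{-K(K-3)/2}+\sum_{k=1}^Kq^{-k(k-1)}\eps_k\Big).
\]
\end{lemma}

\begin{proof}
Write $G(z)=g_0(z^2)+zg_1(z^2)$ and $x_k=q^{2k}$, so that $|g_e(x_k)|\le\eps_k$. For a polynomial, let $\|\sum b_rx^r\|=\sum|b_r|x_2^r$. This norm is submultiplicative, and $D=\|g_0\|+q^2\|g_1\|$. Lagrange interpolation at $x_1,\dots,x_K$ gives
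\[
x^r=\sum_{k=1}^Kx_k^r\ell_k(x)+h_{r-K}(x,x_1,\dots,x_K)\prod_{i=1}^K(x-x_i),\qquad\ell_k(x)=\prod_{i\ne k}\frac{x-x_i}{x_k-x_i}.
\]
Here $h_a$ is the complete homogeneous symmetric polynomial of degree $a$, and is zero for $a<0$. The nodes grow geometrically, so
\[
\|\ell_k\|\le q^{O(1)}\prod_{i<k}\frac{x_i}{x_k}=q^{O(1)-k(k-1)},\qquad h_a(x_2,x_1,\dots,x_K)=O(x_K^a).
\]
Thus the remainder term for $x^r$ has norm at most $q^{O(1)-K(K-1)}x_K^r$. Summing over the monomials of $g_0$ and $g_1$,
\[
D\le q^{O(1)}\Big(\sum_{k=1}^Kq^{-k(k-1)}\eps_k+q^{-K(K-1)}\sum_r|c_r|q^{Kr}\Big).
\]
The last sum is at most $\eps_K+2\E q^{KQ(U)}$. There are at most $4q^{r(n-r)}$ subspaces of dimension $r$. Each lies in $\ker U$ with probability at most $q^{-r(n-r)-\binom r2}$, because $U$ is a uniform symmetric matrix or a translate of a uniform alternating one. So $\P(Q(U)\ge r)\le4q^{-\binom r2}$, and $\E q^{KQ(U)}=O(q^{K(K+1)/2})$.
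\end{proof}

\begin{lemma}\label{lemma:moment}
For every $k\ge1$,
\[
q^{-k(k-1)}\eps_k\le(nq)^{O(1)}q^{2k-\binom{k-1}2}\,\frac{\Lambda_0+Z_1+Z_{2,0}}{q^n}
+16\sum_{t=2}^kq^{k-\binom{k-t}2}\sum_{s\le2t}\frac{Z_s}{q^{tn}}.
\]
\end{lemma}

\begin{proof}
\emph{The moments as character sums.} In the symmetric case let $E$ be a space of dimension $2k$ with a quadratic form $\omega$, whose polar form $\ip\cdot\cdot$ is nondegenerate. In the alternating case let $E$ be symplectic of dimension $2k$, and put $\omega=0$. For $v\in E^n$ define
\[
\Phi_M(v)=\sum_iM_{ii}\,\omega(v_i)+\sum_{i<j}M_{ij}\ip{v_i}{v_j},\qquad\widehat M(v)=\E e_q(\Phi_M(v)).
\]
For the plane with $\omega(x,y)=xy$, and for the symplectic plane, $\Phi_M=x^TMy$. Hence $\sum_ve_q(\Phi_M(v))=q^{n+Q(M)}$.

For the plane $\F_{q^2}$ with $\omega(z)=z\bar z$, the function $\Phi_M=\bar z^TMz$ is a Hermitian form of rank $n-Q(M)$. It is equivalent to a sum of that many norms, and $\sum_ze_q(z\bar z)=-q$. So in this case the sum is $(-q)^{n-Q(M)}q^{2Q(M)}=(-q)^{n+Q(M)}$.

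Taking orthogonal sums of planes, we find for either sign a space $E$ with
\[
\E(\pm q^k)^{Q(M)}=(\pm1)^nq^{-kn}\sum_v\widehat M(v),
\]
and likewise for $U$. In the alternating case we need only the plus sign, since $G(-z)=(-1)^nG(z)$. If $\ip\cdot\cdot$ vanishes on the span of $v$, then $\widehat U(v)=\widehat M(v)$. Otherwise $\widehat U(v)=0$. Therefore
\begin{equation}\label{eqn:G}
G(\pm q^k)=(\pm1)^nq^{-kn}\sum_V\Sigma_V,\qquad\Sigma_V=\sum_{v\text{ spans }V}\widehat M(v),
\end{equation}
where $V$ runs over the subspaces of $E$ on which $\ip\cdot\cdot$ is not identically zero.

\emph{Counting subspaces.} Write $V=V'\oplus R$, with $R=V\cap V^\perp$. Let $s=\dim V'$ and $r=\dim R=k-t$. Since $V\subset R^\perp$, we have $1\le s\le2t$. Choosing a basis of $R$ one vector at a time, each orthogonal to the previous ones, shows that there are at most $4q^{2kr-\binom r2-r^2}$ choices of $R$. There are at most $4q^{t^2}$ choices of $V/R\subset R^\perp/R$. So at most $16q^{k^2-\binom r2}$ subspaces have given $s,t$.

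Write $v=v'+v''$ according to the decomposition of $V$. Then
\[
\widehat M(v)=\widehat M(v')\,e_q\Big(\sum_id_i\omega(v_i'')\Big),
\]
and $|\widehat M(v')|$ is the weight of $v'$. Hence $|\Sigma_V|\le q^{rn}Z_s$. This handles every case except $t=1$, $s=2$, where it remains to prove
\begin{equation}\label{eqn:plane}
|\Sigma_V|\le q^{rn}\big(Z_{2,0}+(nq)^{O(1)}q^r\Lambda_0\big).
\end{equation}

\emph{Cancellation in a single row.} Call a spanning tuple $v'$ a \emph{star} if all of its vectors but one lie on a line $W$ with $W=W^\perp$. The non-stars with $\rho=0$ have total weight at most $Z_{2,0}$. For a non-star with $\rho=1$, the space $W$ is such a line, and both vectors indexed by $P_1=\{i,i'\}$ lie outside it. By \eqref{eqn:basic} with $T_1=\{i\}$, $T_2=\{i'\}$ and $W_j=W$, these tuples have total weight at most $(nq)^{O(1)}\Lambda_0$.

There are at most $(nq)^{O(1)}q^n$ stars. For each of them, $v'+v''$ fails to span $V$ for a proportion at most $q^{r+2-n}$ of the $v''\in R^n$. So we may let $v''$ range over all of $R^n$, with an error allowed by \eqref{eqn:plane}. The sum then factors, and it suffices to show that $|\sum_{\text{stars}}\widehat M(v')|\le(nq)^{O(1)}\Lambda_0$.

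Fix the exceptional index $i$, the line $W$ and $v_i'\notin W$, and let all other $v_j'$ range freely over $W$. This miscounts only tuples with at most two nonzero vectors, of which there are $(nq)^{O(1)}$. The function $\omega$ is additive on $W$, and $x\mapsto\ip{v_i'}x$ is an isomorphism $W\to\F_q$. So the sum over $v_j'$ is
\[
\sum_{x\in W}\E e_q\big(d_j\omega(x)+M_{ij}\ip{v_i'}x\big)=q\,\P(M_{ij}=b_j)
\]
for some $b_j\in\F_q$. The product over $j\ne i$ is at most $\Lambda_0$, which proves \eqref{eqn:plane}.
\end{proof}

\begin{proof}(of Proposition \ref{prop:reduce})
Write $\delta=q^{-L}$ and take $K=\lceil\sqrt{2L}\,\rceil+3\le6\sqrt n$. Insert Lemma \ref{lemma:moment} into Lemma \ref{lemma:interp}, sum over $k$ for fixed $t$, and use \eqref{eqn:hyp}. We get
\[
D\le\Omega^{O(1)}\Big(\delta+\sum_{t=2}^K\Omega^tq^{O(t^2)}\delta^{t/2}\Big).
\]
The term $t=2$ is at most $\Omega^{O(1)}\delta$. A term with $t\ge3$ is at most $\delta(\Omega q^{O(K)}\delta^{1/6})^t$, and $q^{O(K)}\le q^{O(1)}\delta^{-1/12}$. If $\delta\le\Omega^{-A_0}$ with $A_0$ large, this term is at most $2^{-t}\delta$. This bounds $D$, and with \eqref{eqn:U} it bounds the distance. If $\delta>\Omega^{-A_0}$, the bound on the distance is trivial.
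\end{proof}

\begin{proof}(of Theorem \ref{thm:sym})
For \eqref{eqn:sym1} take $\Lambda_*=\Lambda_0$ and $\Omega=(nq)^{O(1)}$. For \eqref{eqn:sym2} take $\Lambda_*=\Lambda$ and $\Omega=(nq)^{O(n^{3/4})}$. Put $\delta=\Lambda_*^2/q^n$; we may assume $\delta\le1$. Then $\Lambda_0\le q^n\delta$ and $\Lambda_1\le q^n\delta^{1/2}$. So for $2\rho_0\le s\le2t$,
\[
\Lambda_*^{s-2\rho_0}\Lambda_1^{\rho_0}\le q^{tn}\delta^{t-\rho_0/2}\le q^{tn}\delta^{t/2}.
\]
For $t=1$ and $\rho_0=0$ the middle term is $q^n\delta$. Hence the corresponding part of Lemma \ref{lemma:count} gives \eqref{eqn:hyp}, and Proposition \ref{prop:reduce} applies.
\end{proof}

\section{Prime fields: proof of Theorem \ref{thm:prime}}\label{section:prime}

Here $q=p$ and $f=g=0$. Logarithms, entropy $\mathbf H$ and mutual information $\mathbf I$ are taken to base $p$. Fix a small $\eta>0$ and write $C=p^\gamma$. We may assume $\gamma\le1-\eta$, since otherwise the theorem is trivial once $\eta\le\eps$.

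\begin{proposition}\label{prop:prime}
Let $n\ge n_0(\eta)$ and $s\le12\sqrt n$, and let $Z$ be as in \eqref{eqn:SZ} with $N=n$. Then
\[
\text{\rm(a) }Z\le C^np^{O(\eta n)},\qquad\text{\rm(b) }Z_s\le(Cp)^{sn/4}p^{O(\eta sn)},\qquad\text{\rm(c) }Z_{2,0}\le C^np^{O(\eta n)}.
\]
\end{proposition}

\subsection{A bilinear estimate}
We use the following case of Bourgain's theorem \cite[Theorem A]{B}. For $0<\theta<1/4$ there is $\theta'>0$ such that, for all large primes $p$ and all $A_1,A_2,A_3\subset\F_p$ with $|A_i|>p^\theta$ and $|A_1||A_2||A_3|>p^{1+\theta}$,
\[
\Big|\sum_{x_i\in A_i}e_p(x_1x_2x_3)\Big|<p^{-\theta'}|A_1||A_2||A_3|.
\]
Let $\sigma_i:\F_p\to[0,p^{-b_i}]$ have total mass at most $1$, where $b_i\ge\eta$ and $b_1+b_2+b_3\ge1+\eta$. It follows that for some $\tau=\tau(\eta)>0$ and all large $p$,
\begin{equation}\label{eqn:bourgain}
\Big|\sum\sigma_1(x_1)\sigma_2(x_2)\sigma_3(x_3)e_p(x_1x_2x_3)\Big|\le p^{-\tau}.
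\end{equation}
Indeed, $p^{b_i}\sigma_i$ is a convex combination of indicators of sets $A_i$ of size at most $\lceil p^{b_i}\rceil$. If some $|A_i|\le p^{b_i-\eta/4}$, the trivial bound suffices. Otherwise Bourgain's theorem applies with $\theta=\eta/4$.

For random vectors $x,z\in\F_p^s$, not necessarily independent, define the random variables
\[
\alpha_t=-\log\P(x_t\mid x_{>t}),\qquad\beta_t=-\log\P(z_t\mid z_{<t}),
\]
where the conditional probabilities are evaluated at the observed values. Call $t$ \emph{bad} if $\alpha_t\ge\eta$, $\beta_t\ge\eta$ and $\alpha_t+\beta_t\ge\gamma+3\eta$.

\begin{lemma}\label{lemma:pair}
Let $\phi(y)=|\E e_p(y\xi)|$ with $\xi$ near uniform, and let $p\ge p_0(\eta)$. For each $t$,
\[
\P(t\text{ is bad})=O_\eta\big(\mathbf I(x;z)-\E\log\phi(z\cdot x)+\log2\big).
\]
\end{lemma}

\begin{proof}
The event is covered by $O(\eta^{-2})$ events $\mathcal R=\{\alpha_t\ge b_1,\ \beta_t\ge b_2\}$ with $b_1,b_2\ge\eta$ and $b_1+b_2\ge\gamma+\eta$. Let $\E'$ denote expectation when $x,z$ are independent with the same marginals. We have $\phi(y)^2=\E e_p(y\zeta)$, where $\zeta$ is the difference of two independent copies of $\xi$. The atoms of $\zeta$ are at most $p^{\gamma-1}$.

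Fix $\zeta$, $x_{>t}$ and $z_{<t}$. Then $z\cdot x$ is $z_tx_t$ plus a function of $x$ plus a function of $z$. So the conditional $\E'$-expectation of $1_{\mathcal R}e_p(\zeta z\cdot x)$ has the form
\[
\Sigma=\sum_{a,b}\sigma_1(a)\sigma_2(b)\chi_1(a)\chi_2(b)e_p(\zeta ab),\qquad|\chi_i|\le1 .
\]
Here $\sigma_1$ is the conditional law of $x_t$ restricted to its atoms of size at most $p^{-b_1}$, and $\sigma_2$ is defined likewise from $z_t$. Neither depends on $\zeta$. Two applications of Cauchy--Schwarz give
\[
|\Sigma|^4\le\sum_{a,a',b,b'}\sigma_1(a)\sigma_1(a')\sigma_2(b)\sigma_2(b')e_p\big(\zeta(a-a')(b-b')\big).
\]
By \eqref{eqn:bourgain}, the average over $\zeta$ is at most $p^{-\tau}$. Hence $\E'1_{\mathcal R}\phi(z\cdot x)^2\le p^{-\tau/4}$.

Let $F=\phi(z\cdot x)^2p^{\tau1_{\mathcal R}/4}$, so that $\E'F\le2$. Jensen's inequality gives $\E\log F\le\mathbf I(x;z)+\log\E'F$, which is the required bound for $\P(\mathcal R)$.
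\end{proof}

\subsection{The counting estimates}

\begin{proof}(of Proposition \ref{prop:prime})
In (b), fix $P_1$ and its vectors. In (c), the tuples with $w\le1$ are covered by Lemma \ref{lemma:count}(i); for the others fix the two bases $P_1,P_2$ and their vectors. These choices cost at most $p^{\eta sn}$. In all three cases it remains to bound a sum
\[
Z^*=\sum_v\prod_ja_j(v_j)\prod_{ij\in\mathcal G}\phi_{ij}(\ip{v_i}{v_j}),
\]
where each vertex $j$ of a graph $\mathcal G$ carries a vector $v_j\in E$. In (a) we have $E=\F_p$ and $s=1$, the graph is complete bipartite with sides of size $n-2$, and each $a_j$ has sum at most $C$. In (b) and (c) the graph is complete on the indices not fixed, and $a_j(x)$ is the product of $\phi_{ij}(\ip{v_i}x)$ over the fixed indices $i$. We may assume $Z^*\ge1$.

\smallskip
{\bf Case 1:} $p$ is large in terms of $\eta$. Here $o(1)$ tends to zero as $\min(n,p)\to\infty$ with $\eta$ fixed. Let $v$ be random, with probability proportional to its term in $Z^*$. Then
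\[
0\le\log Z^*=\mathbf H(v)+\sum_j\E\log a_j(v_j)+\sum_{ij\in\mathcal G}\E\log\phi_{ij}(\ip{v_i}{v_j}).
\]
In particular the last sum is at least $-2sn$.

We next use the pinning argument of Montanari \cite{Mo} and Raghavendra and Tan \cite{RT}. Choose $r=\lceil n^{3/4}\rceil$ independent uniform vertices $j_1,\dots,j_r$. For every $i$, the chain rule gives $\sum_l\mathbf I(v_i;v_{j_l}\mid v_{j_1},\dots,v_{j_{l-1}})\le s$. By averaging, there is a set $T$ with $|T|\le r$ and
\[
\sum_{i,j}\mathbf I(v_i;v_j\mid v_T)\le4sn^2/r=o(n^2).
\]
Put $h_j=-\log\P(v_j\mid v_T)$. By subadditivity of entropy,
\begin{equation}\label{eqn:meanfield}
\log Z^*\le o(sn)+\sum_j\E\big(h_j+\log a_j(v_j)\big).
\end{equation}

Let $y_1,\dots,y_s$ be one of the fixed bases, with $y_1=1$ in (a). Write $x_{jt}=\ip{y_t}{v_j}$ and $v_i=\sum_tz_{it}y_t$, so that $\ip{v_i}{v_j}=z_i\cdot x_j$. Define $\alpha_{jt}$ from $x_j$ and $\beta_{it}$ from $z_i$ as above, conditionally on $v_T$. Then $h_j=\sum_t\alpha_{jt}=\sum_t\beta_{jt}$. Let $B_{ij}$ be the number of bad $t$ for the pair $x_j,z_i$. Lemma \ref{lemma:pair}, applied conditionally on $v_T$, gives
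\begin{equation}\label{eqn:bad}
\sum_{ij\in\mathcal G}\E(B_{ij}+B_{ji})=o(sn^2).
\end{equation}
Since $\P(\alpha_{jt}>1+y)\le p^{-y}$, we also have $\E(\alpha_{jt}-1)_+=o(1)$. The same holds for $\beta_{it}$.

If $a:\F_p\to[0,1]$ has sum at most $C$, then $\E\big[p^{(\alpha_{jt}-\gamma)_+}a(x_{jt})\big]\le2$. So by Jensen's inequality,
\begin{equation}\label{eqn:vertex}
\E\big(\alpha_{jt}+\log a(x_{jt})\big)\le\E\min(\alpha_{jt},\gamma)+o(1).
\end{equation}
Put $m_j=\sum_t\min(\alpha_{jt},\gamma)$ and $w_j=\#\{t:\alpha_{jt}\ge\eta\}$.

In (a), \eqref{eqn:meanfield} and \eqref{eqn:vertex} give $\log Z^*\le\sum_j\E m_j+o(n)$. Every edge satisfies $m_i+m_j\le\gamma+3\eta+B_{ij}$. Averaging over the edges and using \eqref{eqn:bad} proves (a).

For (b) and (c), consider $\beta_{it}+\min(\alpha_{jt},\gamma)$. It is at most $1+\eta+(\beta_{it}-1)_+$ if $\alpha_{jt}<\eta$. It is at most $\gamma+3\eta$ if $\alpha_{jt}\ge\eta$ and $t$ is not bad. It is always at most $1+\gamma+(\beta_{it}-1)_+$. Summing over $t$, we get for $i\ne j$
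\begin{equation}\label{eqn:edge}
h_i+m_j\le s-(1-\gamma)w_j+3\eta s+B_{ij}+\sum_t(\beta_{it}-1)_+ .
\end{equation}
Define $R_j=\big(h_j+m_j-s+(1-\gamma)w_j\big)_+$. For each outcome, all but at most $\eta n+1$ vertices $j$ have at least $\eta n$ vertices $i\ne j$ with $h_i\ge h_j$. For these $j$, average \eqref{eqn:edge} over such $i$. For the exceptional $j$, use $R_j\le s+\sum_t(\alpha_{jt}-1)_+$. With \eqref{eqn:bad} this gives
\[
\sum_j\E R_j=O(\eta sn).
\]

In (b), apply \eqref{eqn:vertex} to the squares of the factors of $a_j$. Then \eqref{eqn:meanfield} becomes $\log Z^*\le\frac12\sum_j\E(h_j+m_j)+o(sn)$. We have the two bounds
\[
h_j+m_j\le s-(1-\gamma)w_j+R_j,\qquad h_j+m_j\le(1+\gamma)w_j+2\eta s+\sum_t(\alpha_{jt}-1)_+ .
\]
Adding them with weights $(1+\gamma)/2$ and $(1-\gamma)/2$ cancels $w_j$. We obtain $\log Z^*\le(1+\gamma)sn/4+O(\eta sn)$, which is (b).

In (c), the same use of \eqref{eqn:vertex} bounds $\log Z^*$ by $o(n)$ plus the average of $\sum_j\E m_j$ over the two bases. If $w_j\le1$, then $m_j\le\gamma+\eta$. If $w_j=2$, then $2m_j\le h_j+m_j\le2\gamma+R_j$. This proves (c).

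\smallskip
{\bf Case 2:} $p=O_\eta(1)$. The atoms of the entries are at most $2^{-\eta}$. By compactness there is $c=c(\eta)>0$ with $\phi_{ij}(x)\le p^{-c}$ for all $x\ne0$. The tuples for which more than $2sn/c$ edges have $\ip{v_i}{v_j}\ne0$ therefore contribute at most $1$ to $Z^*$. Consider the other tuples.

In (a), one side of the graph has only $O_\eta(\sqrt n)$ nonzero coordinates. So the contribution is at most $n^{O_\eta(\sqrt n)}C^n$.

In (b) and (c), only $O_\eta(n^{3/4})$ vertices pair nontrivially with more than $n^{3/4}$ others. Record these vertices and their vectors. Let $Y$ be the span of the remaining vectors, and record a basis of $Y$ among them. Record also the pairings of the remaining vectors with this basis; at most $sn^{3/4}$ of these are nonzero. There are $n^{O_\eta(sn^{3/4})}$ records.

Given the record, each unrecorded $v_j$ lies in a known coset of $Y\cap Y^\perp$, a space of dimension $l\le s/2$. Some $l$ of the functionals from any fixed basis are coordinates on this coset. By \eqref{eqn:parseval}, the sum of $a_j$ over the coset is at most $(Cp)^{l/2}\le(Cp)^{s/4}$ in (b). In (c) we have $l\le1$, and Cauchy--Schwarz with the two bases bounds it by $C$.
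\end{proof}

\begin{proof}(of Theorem \ref{thm:prime})
For independent entries, combine Proposition \ref{prop:prime}(a) with \eqref{eqn:SZ}, Lemma \ref{lemma:swap} and \eqref{eqn:FG}. In the other two models $\Lambda_0=C^n$, and $Z_1\le(np)^{O(1)}C^n$ by Lemma \ref{lemma:count}(i). So parts (b) and (c) give \eqref{eqn:hyp} with $\delta=(C/p)^n$ and $\Omega=p^{O(\eta n)}$, and Proposition \ref{prop:reduce} applies. Finally take $\eta$ to be a small multiple of $\eps$.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{section:lower}

By the triangle inequality, it suffices to find two admissible matrices whose coranks are far apart. The uniform matrix $U$ is always admissible. It is invertible with probability at least $1/4$, except in the alternating case with $n$ odd. The case $C=1$, $f=g=0$ follows from \eqref{eqn:FG}.

If $\F_C$ is a subfield, let $H=\{x:e_q(xy)=1\text{ for all }y\in\F_C\}$. This is an $\F_C$-subspace of index $C$. The uniform law on $H$ is near uniform, and its Fourier transform is the indicator of $\F_C$. For $C=1$ put $H=\F_q$ and read $\F_C$ as $\{0\}$.

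\begin{proof}(of part (i))
For $a\le b$, let $P(a,b)$ be the probability that $a$ independent uniform vectors of $H^b$ are linearly independent over $\F_q$. Let $P_0(a,b)=\prod_{i<a}(1-q^{i-b})$. If the first $a-1$ vectors are independent with span $W$, the last lies in $W$ with probability $q^{a-1-b}|W^\perp\cap\F_C^b|$. By $\GL_b(\F_C)$-invariance, every nonzero vector of $\F_C^b$ is as likely to lie in $W^\perp$ as the last coordinate vector. Hence
\[
P(a,b)=(1-q^{a-1-b})P(a-1,b)-(C^b-1)C^{a-1}q^{-b}P(a-1,b-1).
\]
Also $P(a,b)\le bP(a-1,b-1)$, since $a-1$ independent vectors stay independent after deleting a suitable coordinate. By induction on $a$,
\[
P(a,b)\le\frac{P_0(a,b)}{1+(C^b-1)C^{a-1}/(bq^b)}.
\]
Let the first $a$ rows of $M$ be uniform in $H^b\times\{0\}^{n-b}$, and let the other rows be uniform in $\F_q^n$. Then $\P(Q(M)=0)/\P(Q(U)=0)=P(a,b)/P_0(a,n)$. If $b<n$, we also have $P_0(a,b)/P_0(a,n)\le1-q^{a-b-2}$.

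The choice $(a,b)=(n,n)$ gives the first term of $\Gamma$. If $f,g\ge1$ and $f+g\le n$, the choice $(a,b)=(f,n-g)$ gives the second and fourth terms, and the transpose of the example with $(a,b)=(g,n-f)$ gives the third. (When $C=1$ only the second term is needed.) If $f+g>n$, an $f\times g$ zero block makes $M$ singular.
\end{proof}

\begin{proof}(of part (ii))
Give $M$ a zero diagonal. If $C^n\ge q^f$, take its other entries uniform on $H$. Otherwise take a zero principal block of size $f+1$ and uniform entries elsewhere. These examples satisfy the hypotheses with parameters $(C,0)$ and $(1,f)$ respectively, and for those parameters $\Lambda_0^2/q^n=\delta$. So the proof of \eqref{eqn:sym1} and Proposition \ref{prop:reduce} give $D\le(nq)^{O(1)}\delta$.

In \eqref{eqn:G} with $k=1$ and the plus sign, every $\widehat M(v)$ is nonnegative. It equals $1$ if $v$ has coordinates in $\F_C$ (first example) or is supported on the block (second example). At least a quarter of these $v$ span the plane, so $G(q)\ge\delta/4$. By Cauchy--Schwarz, $\sum_r|c_r|\ge G(q)^2/D\ge(nq)^{-O(1)}\delta$.
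\end{proof}

\begin{proof}(of part (iii))
In the models with symmetry put $M_{11}=0$ and $n'=n-1$. For independent entries put $n'=n$. Let each of the $n'$ remaining entries of the first row have mass $C/q$ at zero and equal masses elsewhere, and let all other independent entries be uniform. By invariance, the conditional law of $Q(M)$ given the first row depends only on whether that row is zero.

These two conditional laws are at distance at least $1/(4q)$. Indeed, apart from the alternating case with $n$ odd, $M$ is singular under the first and invertible with probability at least $1/4$ under the second. In the remaining case, the probability that $Q(M)=1$ is at least $1/4$ under the second law, and is $1-1/q$ times as large under the first.

Comparing with the same construction for $C=1$ gives $\Delta\ge(C^{n'}-1)q^{-n'}/(8q)$. This suffices if $C^{n'}\ge2$. Otherwise $C^n\le4$, and \eqref{eqn:FG} applies.
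\end{proof}

\end{document}
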